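\documentclass[12pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{Real points, involutions and curves $X_0(N)$ of density degree $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Derickx, Hwang, Jeon and Orli\'c that $X_0(109)$ is the only curve $X_0(N)$ of minimum density degree $5$. Integration along the real locus shows that every rational morphism from $X_0(N)$ to an elliptic curve of positive rank has even degree. With known results, this leaves sixteen other levels, and a single inequality for the number of fixed points of an involution excludes all of them.
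\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth, projective, geometrically integral curve over $\Q$. The \emph{degree} of a closed point of $C$ is the degree of its residue field over $\Q$. Following Kadets and Vogt \cite{KV}, we write $\delta(C/\Q)$ for the set of $d$ such that $C$ has infinitely many points of degree $d$, and we call its least element the \emph{minimum density degree} of $C$.

For the modular curves $X_0(N)$, the infinitude of points of degree $d$ was decided by Bars \cite{Bars} for $d=2$, by Jeon \cite{Jeon} for $d=3$, and by Hwang and Jeon \cite{HJ} and Derickx and Orli\'c \cite{DO} for $d=4$. Their results combine as follows.

\begin{thm}[Bars; Jeon; Hwang, Jeon; Derickx, Orli\'c]\label{lowdegree}
We have $\min(\delta(X_0(N)/\Q))\leq4$ exactly when
\begin{align*}
N\in\{&1\text{--}75,77\text{--}83,85\text{--}89,91,92,94\text{--}96,98\text{--}101,103,104,107,111,\\
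&118,119,121,123,125,128,131,141\text{--}143,145,155,159,167,191\}.
\end{align*}
\end{thm}

The minimum density degree is at most the \emph{$\Q$-gonality}, the least degree of a non-constant function in $\Q(C)$. Only one level has $\Q$-gonality $5$.

\begin{thm}[{Najman, Orli\'c \cite[Theorem 1.3]{NO}}]\label{pentagonal}
The $\Q$-gonality of $X_0(N)$ is $5$ for $N=109$ and for no other $N$.
\end{thm}

The purpose of this paper is to give a simpler proof of the following result.

\begin{thm}[Derickx, Hwang, Jeon, Orli\'c \cite{DHJO}]\label{main}
We have $\min(\delta(X_0(N)/\Q))=5$ if and only if $N=109$.
\end{thm}

As in \cite{DHJO}, we start from Theorems \ref{lowdegree} and \ref{pentagonal} and use a genus bound of Kadets and Vogt to divide the problem into two parts. We treat both parts differently.

The first part is to exclude morphisms of degree $5$ to elliptic curves $E$ of positive rank. In \cite{DHJO} this is done by bounding $N$, determining the lattices $\operatorname{Hom}_\Q(J_0(N),E)$ by computer for $N<468$, and consulting tables of modular degrees. Jeon and Kwon \cite[Theorem 4.18]{JK} have since excluded all odd degrees up to $1645$, using a divisibility theorem and Cremona's tables, and \cite{DJKO} determines by computer which $X_0(N)$ map to an elliptic curve with a given degree up to $100$. We exclude all odd degrees at all levels without computation (Theorem \ref{even}). The reason is that when $L(E,1)=0$, each circle of $X_0(N)(\R)$ has winding number zero around $E(\R)$.

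The second part concerns sixteen curves of genus at most $11$. In \cite{DHJO} they require four methods: rank $0$ Jacobians, a dimension bound from \cite{DF}, the finer classification of \cite{KV} in terms of Debarre--Fahlaoui curves, and, for $N=112,117$, explicit modular parametrizations followed by an enumeration of divisors over finite fields. We replace these with one inequality (Proposition \ref{involution}), which uses an involution to turn points of degree $5$ into points of smaller degree.

Both arguments draw on older ideas. For the modular parametrization itself, evenness of the degree in positive rank is part of a conjecture of Watkins \cite{Watkins}. Calegari and Emerton \cite{CE} proved evenness for odd analytic rank using $w_N$, and they also used $J_0(p)(\R)$ to study this parity; for later work see Yazdani \cite{Yazdani} and Kazalicki and Kohen \cite{KK}. The interpretation of $L(E,1)$ as a winding number is due to Mazur and Swinnerton-Dyer \cite{MSD}. The real locus of $X_0(N)$ was described by Ogg \cite{OggReal} and Snowden \cite{Snowden}, and we reprove the little that we need. Proposition \ref{involution} is a variant of the argument of Abramovich and Harris \cite{AH} and Frey \cite{Frey}, with $D+wD$ in place of $2D$. Its hypothesis that $(1-w)J(\Q)$ is finite is familiar from the Atkin--Lehner sieve \cite{AKMNOV}.

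The paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec:prelim} states the general theorems that we use.
\item Section \ref{sec:elliptic} proves that morphisms to positive rank elliptic curves have even degree, and reduces Theorem \ref{main} to sixteen levels.
\item Section \ref{sec:main} proves the inequality for involutions and applies it to these levels.
\end{itemize}

\section*{Data used}

Theorems \ref{lowdegree} and \ref{pentagonal}, whose published proofs are computer-assisted, are taken as known. Beyond them, our numerical inputs are the genus formula for $X_0(N)$, some small class numbers, and the newform data recorded in Lemma \ref{data}. No code accompanies the paper, and no result of \cite{DHJO} is assumed.

\section{Preliminaries}\label{sec:prelim}

All curves are smooth, projective and geometrically integral. Curves, divisors, functions and morphisms are defined over $\Q$ unless we say otherwise. We write $W_d\subseteq\Pic^d(C)$ for the image of $\Sym^d(C)$, and $L(D)$ for the Riemann--Roch space of a divisor $D$.

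\begin{thm}[Faltings \cite{Faltings}]\label{faltings}
The Zariski closure of any set of rational points of an abelian variety over $\Q$ is a finite union of translates of abelian subvarieties.
\end{thm}

\begin{thm}[{Kadets, Vogt \cite[Theorem 1.3, case $d=5$]{KV}}]\label{kv}
Let $C$ be a curve of genus at least $12$ with $\min(\delta(C/\Q))=5$. Then $C$ has a morphism of degree $5$ to a curve with infinitely many rational points, that is, to $\PP^1$ or to an elliptic curve of positive rank.
\end{thm}

Newforms have weight $2$ and trivial character, and $A_f$ is the abelian variety attached to a newform $f$. The simple isogeny factors of $J_0(N)$ are the $A_f$ with $f$ of level dividing $N$. Every elliptic curve over $\Q$ is isogenous to some $A_f$ \cite{BCDT}.

\begin{thm}[{Kolyvagin, Logachev \cite{KL}; Kato \cite[Corollary 14.3]{Kato}}]\label{kl}
If $L(f,1)\neq0$, then $A_f(\Q)$ is finite.
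\end{thm}

Finally, for $N>4$ the number of geometric fixed points of $w_N$ on $X_0(N)$ is
\begin{equation}\label{fricke}
\begin{cases}
h(-4N)+h(-N)&\text{if }N\equiv3\pmod4,\\
h(-4N)&\text{otherwise,}
\end{cases}
\end{equation}
where $h(\Delta)$ is the class number of the quadratic order of discriminant $\Delta$; see \cite{Ogg}.

\section{Morphisms to positive rank elliptic curves}\label{sec:elliptic}

This section is devoted to the following result.

\begin{thm}\label{even}
Let $E/\Q$ be an elliptic curve with $L(E,1)=0$. Then, for every $N$, every non-constant morphism $X_0(N)\to E$ over $\Q$ has even degree.
\end{thm}

By Theorem \ref{kl}, this applies whenever $E$ has positive rank. Before giving the proof, we deduce the same reduction to finitely many levels as in \cite{DHJO}.

\begin{prop}\label{levels}
Suppose that $\min(\delta(X_0(N)/\Q))=5$ and $N\neq109$. Then $X_0(N)$ has no function of degree $5$, and $N$ belongs to
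\[S=\{76,84,90,93,97,108,112,113,115,117,127,133,137,139,147,169\}.\]
\end{prop}

\begin{proof}
The $\Q$-gonality is at least $5$, hence at least $6$ by Theorem \ref{pentagonal}. By Theorem \ref{even} there is also no morphism of degree $5$ to an elliptic curve of positive rank. So the genus $g$ is at most $11$ by Theorem \ref{kv}. The bound $g\geq(N-5\sqrt N-8)/12$ of \cite{CWZ} gives $N\leq212$. By the genus formula, the levels in this range that have $g\leq 11$ and are not listed in Theorem \ref{lowdegree} are $109$ and the elements of $S$.
\end{proof}

\subsection{Proof of Theorem \ref{even}}

Put $X=X_0(N)$. We may assume that $X$ has positive genus, so that $N>4$. Let $\pi:\HH\cup\PP^1(\Q)\to X(\C)$ be the quotient map. Complex conjugation on $X(\C)$ is induced by $\tau\mapsto-\bar\tau$, and $X(\R)$ is a finite disjoint union of circles. We show that these circles are made of copies of the two lines
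\[\ell_s=\{s+iy:y>0\},\qquad s\in\{0,\tfrac12\},\]
and then integrate along the lines.

\begin{lem}\label{reallocus}
Let $I$ be a connected component of $X(\R)\setminus\{\text{cusps}\}$. There are an automorphism $\sigma$ of $X$ over $\Q$ and an $s\in\{0,\frac12\}$ such that $\sigma\circ\pi$ maps $\ell_s$ diffeomorphically onto $I$.
\end{lem}

\begin{proof}
We first show that $I$ is an arc ending at a cusp. Choose a non-elliptic point $\pi(\tau_0)\in I$. Since it is real, $\tau_0=\rho\bar\tau_0$ for some $\rho\in\Gamma_0(N)\diag(-1,1)$. The matrix $\rho^2\in\Gamma_0(N)$ fixes $\tau_0$, so it is scalar. As $\det\rho=-1$, the eigenvalues of $\rho$ are $1$ and $-1$, and $\rho$ is conjugate to $\diag(-1,1)$ under $\operatorname{GL}_2^+(\Q)$. Thus $\{\tau\in\HH:\tau=\rho\bar\tau\}$ is a geodesic through $\tau_0$ with ends in $\PP^1(\Q)$. Its image joins $\pi(\tau_0)$ to a cusp inside $X(\R)$, as required.

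Next we move the cusp at one end of $I$ to $\infty$. Recall that the cusps are the fractions $x/c$ in lowest terms with $c\mid N$, classified by $c$ and by $x$ modulo $t=\gcd(c,N/c)$. The conjugate of $x/c$ is $-x/c$, so a real cusp has $t\leq2$. The Atkin--Lehner involution at $p$ replaces $v_p(c)$ by $v_p(N/c)$ and preserves the other valuations of $c$. Applying these involutions, we may assume that $c=t$. Then either the cusp is $0$, or $4\mid N$ and the cusp is $\frac12$. In the second case $\tau\mapsto\tau-\frac12$ normalizes $\Gamma_0(N)$ and takes the cusp to $0$; the induced automorphism is defined over $\Q$, because it acts on $q$-expansions by $q\mapsto-q$. Finally, $w_N$ takes $0$ to $\infty$.

It remains to identify the arcs ending at $\infty$. The lines $\ell_s$ contain no elliptic point. Indeed, if $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(N)\setminus\{\pm1\}$ fixed a point of $\ell_s$, then $a-d=2sc$, so $N$ would divide $(a-d)^2+4bc=(a+d)^2-4\in\{-3,-4\}$. Hence $\pi$ immerses $\ell_s$ in $X(\R)\setminus\{\text{cusps}\}$. Both ends tend to cusps, so $\ell_s$ is mapped diffeomorphically onto an arc. In the local coordinate $q=e^{2\pi i\tau}$ at $\infty$, the real locus has the two branches $q>0$ and $q<0$, and these lie on $\pi(\ell_0)$ and $\pi(\ell_{1/2})$.
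\end{proof}

Fix a non-zero invariant differential $\omega$ on $E$, defined over $\Q$.

\begin{lem}\label{periods}
If $L(E,1)=0$, then $\int_{\ell_s}\pi^*\phi^*\omega=0$ for $s\in\{0,\frac12\}$ and every non-constant morphism $\phi:X\to E$ over $\Q$.
\end{lem}

\begin{proof}
Let $f=\sum a_nq^n$ be the newform of $E$ and $M$ its level. By the Eichler--Shimura relation, $\phi^*\omega$ is an eigenvector of $T_p$ with eigenvalue $a_p$ for almost all $p$. By the theory of newforms \cite{AL}, $M\mid N$ and $\pi^*\phi^*\omega$ is a linear combination of the forms $f(e\tau)\,d\tau$ with $e\mid N/M$.

For $s\in\frac12\Z/\Z$ put $\lambda(s)=\int_0^\infty f(s+iy)\,dy$. Since $\int_0^\infty f(e(s+iy))\,dy=\lambda(es)/e$, it suffices to show that $\lambda(0)=\lambda(\frac12)=0$. We have $\lambda(0)=L(E,1)/2\pi=0$. The Hecke relation at $2$ reads
\[f(\tau)+f(\tau+\tfrac12)=2a_2f(2\tau)-4\varepsilon f(4\tau),\]
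where $\varepsilon=1$ for odd $M$ and $\varepsilon=0$ for even $M$. It gives $\lambda(\frac12)=(a_2-1-\varepsilon)\lambda(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Let $\phi:X\to E$ be non-constant, and let $I$ and $\sigma$ be as in Lemma \ref{reallocus}. Lemma \ref{periods}, applied to $\phi\circ\sigma$, gives $\int_I\phi^*\omega=0$. Summing over arcs, we get $\int_Z\phi^*\omega=0$ for each circle $Z$ of $X(\R)$. Now $\phi$ maps $Z$ into a circle of $E(\R)$, over which the integral of $\omega$ is non-zero. Therefore this map of circles has topological degree $0$.

Choose $y\in E(\R)$ outside the branch locus of $\phi$. It has an even number of preimages on each $Z$, since they add up to $0$ when counted with signs. Its non-real preimages come in conjugate pairs. Hence $\deg\phi=\#\phi^{-1}(y)$ is even.
\end{proof}

\section{The remaining sixteen curves}\label{sec:main}

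For each $N\in S$ we shall find an Atkin--Lehner involution $w$ that acts trivially on the positive rank part of $J_0(N)$. Given infinitely many quintic points $D$, we construct functions with poles on $D+wD$ that vanish at all fixed points of $w$. Their remaining zeros supply infinitely many points of degree at most $4$.

\subsection{Involutions and points of odd degree}

\begin{prop}\label{involution}
Let $C$ be a curve with Jacobian $J$, and let $w$ be an involution of $C$ with $r$ geometric fixed points. Assume that $(1-w)J(\Q)$ is finite and that $wP\neq P$ for some $P\in C(\Q)$. Let $d$ be an odd integer such that $C$ has infinitely many points of degree $d$ but no function of degree $d$. Then $J$ has an abelian subvariety $A$ of positive rank such that
\[\min(\delta(C/\Q))\leq 2d+2-r-2\dim A.\]
\end{prop}

\begin{proof}
Let $R$ be the reduced divisor of fixed points of $w$, and let $\Sigma$ be the infinite set of degree $d$ points outside the support of $R+P+wP$. View each $D\in\Sigma$ as a divisor. Then $L(D)=\Q$, since a non-constant function in $L(D)$ would have polar divisor $D$. Moreover $D$ and $wD$ are disjoint. Otherwise these closed points would be equal, and $w$ would act without fixed points on a set of odd size $d$.

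As $L(D)=\Q$, the set $\Sigma$ injects into $\Pic^d(C)\cong J$. By Theorem \ref{faltings}, after passing to an infinite subset of $\Sigma$, its Zariski closure is a translate of an abelian subvariety $A$ of dimension $a\geq1$. This translate lies in $W_d$, and $A(\Q)$ is dense in $A$. The finite set $(1-w)A(\Q)$ is then dense in the connected group $(1-w)A$. So $w$ is the identity on $A$, and hence on the tangent space $T_0A\subseteq H^1(C,\OO_C)$.

Fix $D\in\Sigma$. We claim that
\[V=\{h\in L(D+wD):w^*h=-h\}\]
has dimension at least $a$. For an effective divisor $G$, taking principal parts gives an exact sequence
\[L(G)\longrightarrow H^0(C,\OO_C(G)/\OO_C)\xrightarrow{\ \partial\ }H^1(C,\OO_C).\]
For $G=D$, the map $\partial$ is the differential of $\Sym^d(C)\to\Pic^d(C)$ at $D$. Since $L(D)=\Q$, this morphism is an isomorphism onto $W_d$ near $[D]$ \cite[Chapter IV]{ACGH}. So the image of $\partial$ is the tangent space of $W_d$ at $[D]$, which contains $T_0A$. Let $u$ be any principal part along $D$ with $\partial u\in T_0A$. Then $\partial(u-w^*u)=0$, so $u-w^*u$ is the principal part of some $h_0\in L(D+wD)$. The function $\frac12(h_0-w^*h_0)$ lies in $V$, and its principal part along $D$ is $u$, because $D$ and $wD$ are disjoint. Such $u$ form a space of dimension $a$, which proves the claim.

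We can therefore choose a non-zero $h\in V$ that vanishes to order at least $a-1$ at $P$. As $w^*h=-h$, it vanishes to the same order at $wP$, and it vanishes on $R$. Thus
\[F_D=\operatorname{div}(h)+D+wD-R-(a-1)(P+wP)\]
is an effective divisor over $\Q$ of degree $e=2d+2-r-2a$. For $D,D'\in\Sigma$ we have $[D-D']\in A$, so
\[[F_D-F_{D'}]=(1+w)[D-D']=2[D-D'].\]
Since $A[2]$ is finite, infinitely many of the $F_D$ are distinct. Their supports contain infinitely many closed points, each of degree at most $e$.
\end{proof}

\subsection{Atkin--Lehner involutions}

The following facts can be read from the lists of newforms in \cite{LMFDB}.

\begin{lem}\label{data}
Let $N\in S$, and let $f$ be a newform of level dividing $N$ with $L(f,1)=0$.
\begin{enumerate}[(a)]
\item The level of $f$ is $N$, and $w_Nf=f$.
\item If $N\in\{93,97,133\}$, then $\dim A_f\geq2$.
\item If $N=112$, then $f=q-2q^3-4q^5-q^7+\cdots$. Apart from $f$, the newforms of level dividing $112$ with $a_7=-1$ are one of level $56$ and one of level $112$.
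\end{enumerate}
\end{lem}

For $N\in S$ we take
\[w=w_N\quad\text{if }N\neq112,\qquad\qquad w=w_7\quad\text{if }N=112.\]

\begin{lem}\label{check}
For $N\in S$, the group $(1-w)J_0(N)(\Q)$ is finite, and the number $r$ of fixed points of $w$ is given by Table \ref{table}.
\end{lem}

\begin{table}[ht]
\centering
\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c||*{16}{c|}}
\hline
$N$&76&84&90&93&97&108&112&113&115&117&127&133&137&139&147&169\\ \hline
$g$&8&11&11&9&7&10&11&9&11&11&10&11&11&11&11&8\\ \hline
$r$&6&8&8&4&4&6&8&8&8&8&10&4&8&12&8&6\\ \hline
\end{tabular}
\medskip
\caption{The genus of $X_0(N)$ and the number of fixed points of $w$.}
\label{table}
\end{table}

\begin{proof}
At level $112$, the involution $w_7$ acts on each newform $f$, and on the oldforms arising from it, by $-a_7(f)$ \cite{AL}. So for every $N\in S$, Lemma \ref{data}(a) and (c) show that $w$ is the identity on all factors $A_f$ of $J_0(N)$ with $L(f,1)=0$. By Theorem \ref{kl}, the abelian variety $(1-w)J_0(N)$ has rank $0$.

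For $N\neq112$, the value of $r$ is given by \eqref{fricke}. For $N=112$, a newform of level $56$ occurs twice in $S_2(\Gamma_0(112))$, so $X_0(112)/w_7$ has genus $2+1+1=4$ by Lemma \ref{data}(c). The Riemann--Hurwitz formula gives $r=20-2\cdot6=8$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
The minimum density degree of $X_0(109)$ is at most $5$ by Theorem \ref{pentagonal} and at least $5$ by Theorem \ref{lowdegree}.

Conversely, suppose that $\min(\delta(X_0(N)/\Q))=5$ and $N\neq109$. By Proposition \ref{levels}, $N\in S$ and $X_0(N)$ has no function of degree $5$. The involution $w$ moves the rational cusp $\infty$, so by Lemma \ref{check} we may apply Proposition \ref{involution} with $d=5$. It gives an abelian subvariety $A\subseteq J_0(N)$ of positive rank with
\[r+2\dim A\leq7.\]
By Table \ref{table}, either $r\geq6$, or $r=4$ and $N\in\{93,97,133\}$. In the second case $\dim A\geq2$, by Theorem \ref{kl} and Lemma \ref{data}(b). In both cases $r+2\dim A\geq8$, a contradiction.
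\end{proof}

\end{document}
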